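\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\md}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ucl}{U^{\mathrm{cl}}_h}
\newcommand{\Urad}{U^{\mathrm{rad}}_h}

\begin{document}
\title[Nucleation without detailed balance]{Failure of classical nucleation theory for reaction-diffusion equations without detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the bistable equation
\[
\p_t u=\Delta u+f_h(u)+\sqrt{2\mathsf T G(u)}\,\xi
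\]
on $\R^d$, $d\ge2$, where $h>0$ is a small bias in favour of the state $1$ over the state $0$. Its nucleation barrier is the least Freidlin--Wentzell action of a transition from $0$ to $1$. It was recently predicted that, even without detailed balance, this barrier obeys the formula of classical nucleation theory as $h\downarrow0$, with constants read off from the planar front. We show that the prediction is false in general and can be too large by an arbitrary factor. For radial transitions we find the exact answer: the ratio of the barrier to its predicted value tends to $1-(1-\kappa)_+^d$, where $\kappa$ is the mobility of the front multiplied by the cost of creating a pair of fronts on the line. When $\kappa<1$, the cheaper transitions start from a hollow shell of macroscopic radius.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
In 1935, Becker and D\"oring \cite{BD} gave a kinetic form to Gibbs' picture of the decay of a metastable phase. A spherical droplet of the stable phase pays for its surface and gains from its volume. It shrinks below a critical radius and grows above it, and the nucleation rate is exponentially small in the free energy of the critical droplet. This is classical nucleation theory. Langer \cite{Langer} extended it to fields, and Schonmann and Shlosman \cite{SS} proved its analogue for the planar kinetic Ising model. All of these works rely on detailed balance.

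One of the simplest models in which detailed balance fails is
\begin{equation}\label{eq:spde}
\p_t u=\Delta u+f_h(u)+\sqrt{2\mathsf T G(u)}\,\xi,\qquad x\in\R^d,
\end{equation}
with a non-constant function $G$. Here $\xi$ is a space-time white noise, and $f_h$ has two stable zeros, $0$ and $1$, the second of which is favoured by a small bias $h$. As $\mathsf T\downarrow0$, the likelihood of a trajectory is measured by $\exp(-\cA_h(u)/\mathsf T)$, where
\begin{equation}\label{eq:action}
\cA_h(u):=\frac14\iint\frac{(\p_tu-\Delta u-f_h(u))^2}{G(u)}\,\md x\,\md t
\end{equation}
is the Freidlin--Wentzell action \cite{FJ,FW}. The \emph{nucleation barrier} is the least action of a trajectory from $0$ to $1$. For $d\ge2$ the noise in \eqref{eq:spde} has to be regularized. As in \cite{LBS}, our object of study is the variational problem, and we do not discuss the large deviation principle behind it.

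Without a free energy, there is no evident way to compute the barrier. Cates and Nardini \cite{CN} proposed a version of the classical theory for active fluids. More recently, Lequin, Biroli and Scalliet \cite{LBS} proposed one for general bistable reaction-diffusion systems, including \eqref{eq:spde}. They reduce the equation to a noisy motion of the boundary of a droplet, described by the speed $c$ and the mobility $g$ of the planar front. This gives the barrier
\begin{equation}\label{eq:cnt}
\max_{\rho>0}\ \frac{\omega}{g}\Big(\rho^{d-1}-\frac cd\rho^d\Big)
\end{equation}
to leading order as $c\downarrow0$, where $\omega$ is the area of the unit sphere; see \cite[Table I]{LBS}. They support this formula by numerical computations for a Lotka--Volterra system.

The closest rigorous work concerns the sharp interface limit of the action on a fixed time horizon. For constant $G$, Kohn, Otto, Reznikoff and Vanden-Eijnden \cite{KORV} identified two costs in this limit: one for moving an interface and one for creating a pair of interfaces. Lower bounds were proved in \cite{KRT,MR}. Bertini, Butt\`a and Pisante \cite{BPP} studied the corresponding limit for particle systems, including a non-reversible one. When $G$ is constant, creating pairs can only help if time is short, because with unlimited time the reversed gradient flow is optimal. These works leave the following question open: \emph{Is the nucleation barrier given by \eqref{eq:cnt} when detailed balance fails?}

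\subsection{Main result}
We take $f_h=-W'+hP'$ and impose the following conditions.
\begin{enumerate}
\item[(H1)] $W\in C^2(\R)$ has bounded second derivative, and $W(0)=W(1)=0$. The function $W'$ has exactly three zeros $0<\theta<1$, with $W''(0),W''(1)>0>W''(\theta)$, and $\liminf_{|s|\to\infty}W'(s)/s>0$.
\item[(H2)] $P\in C^2(\R)$ has bounded second derivative, $P(0)=P'(0)=P'(1)=0$, and $P(1)=\tau:=\int_0^1\sqrt{2W}$.
\item[(H3)] $G$ is Lipschitz and $0<\inf G\le\sup G<\infty$.
\end{enumerate}
Let $q$ be the standing front, given by $q'=-\sqrt{2W(q)}$ and $q(0)=1/2$. The normalization of $P$ makes the speed of the planar front $c=h+o(h)$. Projecting the noise on the translation mode $q'$ gives the mobility
\[
g:=\frac{\int G(q)q'^2}{(\int q'^2)^2}=\frac{\bar G}{\tau},
\qquad\text{where}\quad \bar G:=\frac1\tau\int_0^1G\sqrt{2W}.
\]
The critical radius and the barrier predicted by \eqref{eq:cnt} are therefore
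\[
R:=\frac{d-1}{h},\qquad \Ucl:=\frac{\omega R^{d-1}}{d\,g}.
\]

A \emph{path} in dimension $n$ is a function $u\in H^1(0,T;L^2(\R^n))\cap L^2(0,T;H^2(\R^n))$ for some $T<\infty$. A \emph{transition} is a function on $[0,\infty)\times\R^d$ which is a path on every $[0,T]$, such that $u(0)=0$ and $u(t)\to1$ in $L^2_{\mathrm{loc}}$ as $t\to\infty$. Let $U_h$ be the infimum of $\cA_h$ over all transitions, and let $\Urad\ge U_h$ be the infimum over the radial ones.

The answer involves one more constant, the cost of creating a pair of fronts on the line. For $L\ge1$, let $\nu_L$ be the infimum of $\cA_0(v)$ over all one dimensional paths with $v(0)=0$ and $v(T)\ge1-1/L$ on $[-L,L]$. This is non-decreasing in $L$, and we put
\[
\nu:=\lim_{L\to\infty}\nu_L,\qquad \kappa:=g\nu .
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$ and suppose that \textup{(H1)--(H3)} hold.
\begin{itemize}
\item[(a)] The barrier satisfies
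\[
\frac{\bar G}{\sup G}\le\liminf_{h\downarrow0}\frac{U_h}{\Ucl}\le\limsup_{h\downarrow0}\frac{U_h}{\Ucl}\le1-(1-\kappa)_+^d .
\]
\item[(b)] The radial barrier satisfies
\[
\lim_{h\downarrow0}\frac{\Urad}{\Ucl}=1-(1-\kappa)_+^d .
\]
\item[(c)] It always holds that $2\bar G/\sup G\le\kappa<\infty$. Moreover, $\kappa$ can be arbitrarily small: for
\begin{equation}\label{eq:example}
W(s)=\tfrac12(1-s)^2\tanh^2(ns),\quad G(s)=\frac1n+\frac{\alpha^2}{\alpha^2+s^2},\quad \alpha=\frac{2\log n}{n},
\end{equation}
we have $\kappa=O(n^{-1/5}\log^2n)$ as $n\to\infty$.
\end{itemize}
\end{theorem}

Parts (a) and (c) answer the question in the negative, with no symmetry assumption. The order $h^{1-d}$ in \eqref{eq:cnt} is correct, but the constant can be too large by any factor. By part (b), the classical formula holds for radial transitions if and only if $\kappa\ge1$, and in particular whenever $\sup G\le2\bar G$. We do not prove that $U_h/\Urad\to1$, so the exact constant for unrestricted transitions remains open.

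The classical formula also fails for a simple system with additive noise and non-gradient drift; see Remark \ref{rem:system}. Our results say nothing about the particular system simulated in \cite{LBS}.

\subsection{Proof strategy}
The derivation of \eqref{eq:cnt} assumes that there is a single interface at all times. We use instead the creation of pairs from \cite{KORV}. Suppose that two concentric fronts are created at radius $yR$, where $0\le y\le1$. This costs $\nu\omega(yR)^{d-1}$. The inner front needs no help, since curvature and bias both drive it inwards. The outer front is then pushed from $yR$ to $R$, as in the classical theory. In units of $\Ucl$, the total cost is
\begin{equation}\label{eq:Phi}
\Phi(y):=d\kappa y^{d-1}+\big(1-dy^{d-1}+(d-1)y^d\big).
\end{equation}
The minimum of $\Phi$ on $[0,1]$ is $1-(1-\kappa)_+^d$, attained at $y=(1-\kappa)_+$. For the upper bound, we realize this scenario by subsolutions.

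For the radial lower bound, we follow the outermost front. Outside a set of times whose measure is bounded uniformly in $h$, the profile near this front is close to $q$. At such times its velocity obeys a one-sided inequality, because the interaction with the fronts behind it has a favourable sign. During the remaining times it can advance far only if a new pair is created. Restricting the transition to a neighbourhood of that pair gives a competitor for $\nu_L$.

Finally, $\kappa$ can be small because $g$ averages $G$ over the whole front, whereas a pair can be created by lifting $u$ only slightly above $\theta$. In \eqref{eq:example}, the noise is strong on a narrow range of values which contains $[0,\theta]$ and is weak elsewhere.

\subsection{Paper outline}
Section \ref{sec:P} collects the tools. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Sections \ref{sec:a} and \ref{sec:b}. Two propositions needed for (b) are proved in Sections \ref{sec:move} and \ref{sec:jump}, and part (c) is proved in Section \ref{sec:c}.

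\section{Preliminary}\label{sec:P}
From now on, $c$ and $C$ denote positive constants independent of $h$, and $h$ is small. Conditions (H1) and (H2) give
\begin{equation}\label{eq:basic}
\begin{gathered}
c\min\{s^2,(1-s)^2\}\le W(s)\le C\min\{s^2,(1-s)^2\},\qquad |P'|\le C\sqrt W,\\
|P(s)|\le Cs^2,\qquad sW'(s)\ge cs^2\ \text{ for } s\le\theta/2 .
\end{gathered}
\end{equation}
Let $\Lambda$ be the Lipschitz constant of $f_h$, and write
\[
\mu_h(u):=-\Delta u-f_h(u),\qquad E_h(u):=\int\Big(\tfrac12|\nabla u|^2+W(u)-hP(u)\Big)\md x .
\]
Every path is continuous in $H^1$ and satisfies $\frac{\md}{\md t}E_h(u)=\langle\p_tu,\mu_h(u)\rangle$. Expanding the square in \eqref{eq:action}, we get for a path on $[0,T]$ with $u(0)=0$ that
\begin{equation}\label{eq:energy}
\begin{gathered}
E_h(u(T))\le(\sup G)\,\cA_h(u),\\
\int_0^T\big(\|\p_tu\|_2^2+\|\mu_h(u)\|_2^2\big)\md t+2E_h(u(T))\le4(\sup G)\,\cA_h(u).
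\end{gathered}
\end{equation}

For small $h>0$, the function $f_h$ has exactly three zeros $0<\theta_h<1$, is negative on $(1,\infty)$, and has positive integral over $[0,1]$. The following invasion theorem therefore applies.

\begin{theorem}[{\cite[Section 6]{AW}}]\label{thm:AW}
Let $m\in(\theta_h,1)$. If a $[0,1]$-valued solution of $\p_tu=\Delta u+f_h(u)$ is initially at least $m$ on a sufficiently large ball, then it converges to $1$ locally uniformly.
\end{theorem}

For $\phi,\psi\in H^1$, let $\cC(\phi,\psi)$ be the infimum of the numbers $a$ with the following property: from every $H^1$ function above $\phi$ there is a path of action at most $a$ which ends above $\psi$. Then $\cC$ satisfies the triangle inequality. In dimension $d$ we use this notation only for radial functions and radial paths. The next two lemmas preserve radial symmetry.

\begin{lemma}[Comparison]\label{lem:comp}
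Let $w\in H^1(0,T;L^2)\cap L^2(0,T;H^1)$, and let $F\ge0$ be bounded and square integrable. Suppose that $\p_tw+\mu_h(w)\le F$ in the sense of distributions. Then from every $H^1$ function above $w(0)$ there is a path $u\ge w$ with action $\frac14\iint F^2/G(w)$.
\end{lemma}
\begin{proof}
Let $u$ solve $\p_tu+\mu_h(u)=F\sqrt{G(u)/G(w)}$. The nonlinearity is globally Lipschitz on $L^2$, so there is a unique solution, and it is a path with the stated action. Testing the inequality for $w-u$ against $(w-u)_+$ gives $\frac{\md}{\md t}\|(w-u)_+\|_2^2\le C\|(w-u)_+\|_2^2$. Hence $u\ge w$.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\phi,\psi\in H^1\cap L^\infty$, and suppose that $\mu_h(\psi)\le F$ with $0\le F\in L^2\cap L^\infty$. Then
\[
\cC(\phi,\psi)\le\frac{\|F\|_2^2+(1+\Lambda)^2\|(\psi-\phi)_+\|_2^2}{2\inf G}.
\]
\end{lemma}
\begin{proof}
Put $z=e^{t\Delta}(\psi-\phi)_+$ and $w=\psi-(1-t)z$ for $t\in[0,1]$. Then $w(0)\le\phi$, $w(1)=\psi$, and $\p_tw+\mu_h(w)\le F+(1+\Lambda)z$. Now apply Lemma \ref{lem:comp}.
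\end{proof}

A pair of fronts at distance $2M$ is described by
\[
\psi_M(z):=q(z-M)+q(-z-M)-1\le q(|z|-M),\qquad z\in\R .
\]
By \eqref{eq:basic}, there are $K\ge1$ and $\gamma\in(0,1]$ such that $q(z)\le Ke^{-\gamma z}$ and $1-q(-z)\le Ke^{-\gamma z}$ for $z\ge0$. We are free to decrease $\gamma$.

\begin{lemma}[Separation]\label{lem:sep}
Let $h=0$. For $M\ge0$ it holds that
\begin{equation}\label{eq:pair}
|\mu_0(\psi_M)(z)|\le2\Lambda Ke^{-\gamma(M+|z|)}.
\end{equation}
For every $M_0\ge0$ and every one dimensional path $v$ on $[0,T]$ with $v(0)=0$,
\begin{equation}\label{eq:nu}
\nu\le\cA_0(v)+\frac{4(\tau+(1+\Lambda)^2K^2)}{\gamma^2\inf G}\Big(\|(\psi_{M_0}-v(T))_+\|_2^2+e^{-\gamma M_0}\Big).
\end{equation}
Moreover, $2\tau/\sup G\le\nu<\infty$.
\end{lemma}
\begin{proof}
By symmetry take $z\ge0$, and put $q_1=q(z-M)$ and $q_2=q(-z-M)$. Then $\mu_0(\psi_M)=[W'(q_1+q_2-1)-W'(q_1)]-W'(q_2)$. Each of the two terms is at most $\Lambda(1-q_2)$ in absolute value, which proves \eqref{eq:pair}.

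After $v$, apply Lemma \ref{lem:glue} with $\psi=\psi_{M_0}$. Then apply Lemma \ref{lem:comp} to $w=\psi_{M(t)}$, where $\dot M=e^{-\gamma M}$ and $M(0)=M_0$. Since $\|\p_M\psi_M\|_2^2\le4\tau$, we have
\[
\|\p_tw+\mu_0(w)\|_2^2\le8(\tau+\Lambda^2K^2/\gamma)e^{-2\gamma M},\qquad \int_0^\infty e^{-2\gamma M}\md t=\frac{e^{-\gamma M_0}}{\gamma}.
\]
As $\psi_M\to1$ locally uniformly, adding the costs bounds every $\nu_L$ by the right side of \eqref{eq:nu}. The choice $v=0$ shows that $\nu<\infty$.

Finally, an $H^1(\R)$ function $\phi$ which reaches the level $1-1/L$ satisfies $E_0(\phi)\ge\int|\phi'|\sqrt{2W(\phi)}\ge2\int_0^{1-1/L}\sqrt{2W}$. The lower bound on $\nu$ follows from \eqref{eq:energy}.
\end{proof}

The last lemma describes almost stationary profiles. Its proof uses the usual discrepancy function; compare \cite{KRT}.

\begin{lemma}\label{lem:struct}
Let $a_k\to\infty$ and $\phi_k\in H^2(-a_k,\infty)$. Suppose that the integrals $\int(\frac12\phi_k'^2+W(\phi_k))$ are bounded and that $\|\phi_k''-W'(\phi_k)\|_2\to0$.
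\begin{enumerate}
\item $\frac12\phi_k'^2-W(\phi_k)\to0$ uniformly, and $\limsup_k\sup_{z\ge-a_k/2}\phi_k(z)\le1$.
\item If $\phi_k(0)=1/2$ and $\phi_k\le1/2$ on $(0,\infty)$, then $\phi_k\to q$ in $H^2(-L,\infty)$ for every $L$.
\item If $\phi_k\le1/2$ everywhere, then $\phi_k\to0$ in $H^2(0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\phi_k$ are uniformly bounded, because $\int|\phi_k'|\sqrt{2W(\phi_k)}$ is bounded. The function $\frac12\phi_k'^2-W(\phi_k)$ vanishes at $+\infty$, and its derivative $\phi_k'(\phi_k''-W'(\phi_k))$ tends to $0$ in $L^1$. So it tends to $0$ uniformly.

If $z_k+a_k\to\infty$, then the translates $\phi_k(z_k+\cdot)$ are precompact in $H^2_{\mathrm{loc}}(\R)$. Every limit is a bounded solution of $\phi''=W'(\phi)$ with $\phi'^2=2W(\phi)$. It is therefore $0$, $1$, or a translate of $q(\pm\,\cdot)$. This proves (1), and the local convergence in (2) and (3).

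In cases (2) and (3), the limit is $0$ whenever $z_k\to\infty$. Hence, for each $\eta\in(0,\theta/2)$, there is $L$ such that $|\phi_k|+|\phi_k'|\le\eta$ on $[L,\infty)$ for all large $k$. Multiplying $\phi_k''-W'(\phi_k)$ by $\phi_k$ and using \eqref{eq:basic}, we get
\[
\int_L^\infty(\phi_k'^2+c\phi_k^2)\le\eta^2+o(1)\|\phi_k\|_{L^2(L,\infty)} .
\]
So the tails are small in $H^1$. They are then small in $H^2$, since $|W'(s)|\le C|s|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(a)}\label{sec:a}
The upper bound comes from the following proposition, in which $\Phi$ is given by \eqref{eq:Phi}.

\begin{proposition}\label{prop:up}
For every $y\in(0,1)$, it holds that $\limsup_{h\downarrow0}\Urad/\Ucl\le\Phi(y)$.
\end{proposition}

\begin{proof}
Put $r_0=yR$. Fix a smooth non-decreasing $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For a function $v$ on $\R$, write $\hat v(x):=\zeta(|x|-r_0/2)\,v(|x|-r_0)$.

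\emph{Step 1. Profiles.}
Let $m=1-h$ and $0\le b\le Bh$, where $B$ is any fixed number. Define
\[
V_b(s):=W(s)-hP(s)+\int_0^s(a_b-bG)\sqrt{2W},\qquad s\in[0,m],
\]
where $a_b$ is determined by $V_b(m)=0$. Then $a_b=h+b\bar G+O(h^2)$, and $|V_b'(s)-W'(s)|\le Ch\min\{s,1-s\}$. On $[1/2,m]$ we have $W(s)-W(m)\ge c(m-s)(m-s+2h)$. Integrating from $0$ and from $m$, we get
\[
V_b=(1+O(h))W\ \text{ on }[0,\tfrac12],\qquad V_b=(1+O(h))(W-W(m))\ \text{ on }[\tfrac12,m].
\]
In particular, $0<V_b\le(1+Ch)W$ on $(0,m)$.

Let $Q_b'=-\sqrt{2V_b(Q_b)}$ with $Q_b(0)=1/2$. Going backwards, $Q_b$ reaches $m$ within the distance $\ell:=C_0\log(1/h)$, where $C_0$ depends only on $W$. We extend it by $m$ from there on, which gives a $C^{1,1}$ function. For $z\ge0$ we have $Q_b(z)\le Ce^{-cz}$ and $m-Q_b(-z)\le Ce^{-cz}$. Also $Q_b\to q$ locally uniformly as $h\downarrow0$. By dominated convergence,
\begin{equation}\label{eq:Qconv}
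\int_{-\ell}^\infty|Q_b-q|^2\to0,\qquad \int_{-\ell}^\infty2G(Q_b)W(Q_b)\to\tau\bar G .
\end{equation}
The same limits hold with the weight $(1+z/\rho)^{d-1}$, uniformly in $\rho\ge r_0$.

\emph{Step 2. Creating the shell.}
Let $L$ be large. Take a one dimensional path $v$ from $0$, of action at most $\nu+1/L$, which ends above $1-1/L$ on $[-L,L]$. By \eqref{eq:energy}, the negative part $v_-$ of its final state is bounded in $H^1$, uniformly in $L$.

Continue $v$ for a time $\log L$ by the equation $\p_tv+\mu_0(v)=0$, which costs nothing. By \eqref{eq:basic}, $\|v_-\|_2$ decays exponentially during this time. The function $(1-1/L-v)_+$ is a subsolution for $\p_t-\p_z^2-\Lambda$, and it is initially at most $C\mathbf 1_{|z|>L}$. So at the end it is at most $CL^\Lambda e^{-L^2/(64\log L)}\le1/L$ for $|z|\le3L/4$. Writing $T$ for the new final time, we conclude that
\begin{equation}\label{eq:shell}
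\cA_0(v)<\nu+\delta_L,\qquad \|(\psi_{L/2}-v(T))_+\|_2^2<\delta_L,
\end{equation}
where $\delta_L\to0$ as $L\to\infty$. After multiplying by a wide cutoff, we may assume that $v$ has compact support and still satisfies \eqref{eq:shell}.

The $d$-dimensional residual $\p_t\hat v+\mu_h(\hat v)$ differs from $\p_tv+\mu_0(v)$ by $O(h)(|v|+|\p_zv|)$. Therefore
\[
\cA_h(\hat v)\le(\nu+\delta_L+o(1))\,\omega r_0^{d-1}.
\]

\emph{Step 3. Widening the shell.}
Take $\gamma\le1/C_0$, and let $\dot M=e^{-\gamma M}$ with $M(0)=L/2$. Then $M$ reaches $\ell$ before time $1/(\gamma h)$. Put $w=\hat\psi_{M(t)}$ and $z=|x|-r_0$. By \eqref{eq:pair}, as long as $M\le\ell$,
\[
|\p_tw|+|\mu_h(w)|\le Ce^{-\gamma M}\big(e^{-\gamma|z|}+e^{-\gamma||z|-M|}\big)+Che^{-\gamma(|z|-M)_+/2}.
\]
The last term accounts for the curvature, the bias and the cutoff $\zeta$. The squared $L^2(\R^d)$ norm of the right side is at most $C(e^{-2\gamma M}+h^2\ell)R^{d-1}$. Lemmas \ref{lem:comp} and \ref{lem:glue} give
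\[
\cC(\hat v(T),\hat\psi_\ell)\le C\big(\delta_L+e^{-\gamma L/2}+o(1)\big)R^{d-1}.
\]

\emph{Step 4. A moving subsolution.}
For $\rho\ge r_0+\ell$, define
\[
S_{b,\rho}(x):=\begin{cases}Q_0(r_0-\ell-|x|),&|x|\le r_0,\\ Q_b(|x|-\rho),&|x|\ge r_0.\end{cases}
\]
This function is Lipschitz, and $C^{1,1}$ away from the origin. Since $d\ge2$, its distributional Laplacian has no singular part. Let $w=S_{b,\rho(t)}$ with $\dot\rho\ge0$. We compute $\p_tw+\mu_h(w)$ in three regions.
\begin{itemize}
\item Where $w=m$, it equals $-f_h(m)<0$.
\item Where $w<m$ and $|x|<r_0$, it equals $-\frac{d-1}{|x|}\sqrt{2V_0(w)}-a_0\sqrt{2W(w)}\le0$.
\item Where $w<m$ and $|x|>r_0$, it equals
\[
\Big(\dot\rho+\frac{d-1}{|x|}\Big)\sqrt{2V_b(w)}-\big(a_b-bG(w)\big)\sqrt{2W(w)} .
\]
\end{itemize}
Suppose that
\begin{equation}\label{eq:speed}
(1+Ch)\Big(\dot\rho+\frac{d-1}{\rho-\ell}\Big)\le a_b .
\end{equation}
Then Lemma \ref{lem:comp} applies with $F=bG(w)\sqrt{2W(w)}\,\mathbf 1_{|x|>\rho-\ell}$. By \eqref{eq:Qconv}, the cost per unit time is $(\frac14+o(1))\,b^2\tau\bar G\,\omega\rho^{d-1}$.

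The same computation shows that $\mu_h(S_{b,\rho})\le Ch\sqrt{W(S_{b,\rho})}\,\mathbf 1_{|x|>\rho-\ell}$. By Lemma \ref{lem:glue} and \eqref{eq:Qconv}, for $b,b'\le Bh$ and $\rho\le2R$,
\begin{equation}\label{eq:switch}
\cC(\hat\psi_\ell,S_{b,r_0+\ell})+\cC(S_{b,\rho},S_{b',\rho})=o(R^{d-1}).
\end{equation}

\emph{Step 5. Pushing the outer front.}
Fix $\e\in(0,1)$ and a partition $y=y_0<\dots<y_k=1+\e$. Start from $\rho=r_0+\ell$. While $\rho\in[y_jR,y_{j+1}R]$, choose
\[
s_j:=(1/y_j-1)_++\e,\qquad \dot\rho=hs_j,\qquad b=2hs_j/\bar G .
\]
The left side of \eqref{eq:speed} is at most $h(1+2s_j-\e+o(1))$, so \eqref{eq:speed} holds. The cost per unit increase of $\rho$ is $(1+o(1))\,hs_j\,\omega\rho^{d-1}/g$. By \eqref{eq:switch}, the changes of $b$ are negligible. Thus
\[
\limsup_{h\downarrow0}\frac{\cC(\hat\psi_\ell,S_{0,(1+\e)R})}{\Ucl}\le d(d-1)\sum_{j<k}s_j\int_{y_j}^{y_{j+1}}x^{d-1}\md x .
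\]
As the mesh and $\e$ tend to $0$, the right side tends to $1-dy^{d-1}+(d-1)y^d$.

\emph{Final Step.}
For $\rho\ge(1+\e)R$, condition \eqref{eq:speed} holds with $b=0$ and $\dot\rho=\e h/4$. So the solution of $\p_tu+\mu_h(u)=0$ started above $S_{0,(1+\e)R}$ is non-negative, and it is at least $m$ on annuli whose thickness tends to infinity. It is bounded at positive times, and $f_h<0$ on $(1,\infty)$. By Theorem \ref{thm:AW} and comparison, it converges to $1$ locally uniformly.

We have constructed a radial transition. We add the costs of Steps 2, 3 and 5, and note that $\nu\omega r_0^{d-1}=d\kappa y^{d-1}\Ucl$. Letting $h\downarrow0$, then $L\to\infty$, and then the mesh and $\e$ tend to $0$, we obtain the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The upper bound follows from Proposition \ref{prop:up}, since $U_h\le\Urad$ and $\inf_{(0,1)}\Phi=1-(1-\kappa)_+^d$.

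For the lower bound, let $u$ be a transition with $\cA_h(u)\le2\Ucl$. Let $\phi$ be its state at a time when $\|\phi\|_2^2$ equals the volume $|B_R|$ of the ball of radius $R$. By \eqref{eq:basic} and \eqref{eq:energy}, $E_0(\phi)\le CR^{d-1}$. For $\delta\in(0,1)$ and all $s\in\R$,
\[
s^2\le(1+\delta)\mathbf 1_{s>1-\delta}+C_\delta W(s),\qquad P(s)\le(\tau+\delta)s^2+C_\delta W(s).
\]
Hence $|\{\phi>1-\delta\}|\ge(1-\delta-o(1))|B_R|$ and $\int P(\phi)\le(\tau+\delta+o(1))|B_R|$. As in \cite{Modica}, the coarea formula gives
\[
E_0(\phi)\ge\int_0^{1-\delta}\sqrt{2W(s)}\,\operatorname{Per}\{\phi>s\}\,\md s .
\]
We apply the isoperimetric inequality, use $h|B_R|=\frac{d-1}{d}\omega R^{d-1}$, and let $\delta\downarrow0$ after $h\downarrow0$. This yields $E_h(\phi)\ge(1-o(1))\tau\omega R^{d-1}/d=(1-o(1))\bar G\,\Ucl$. The first inequality in \eqref{eq:energy} completes the proof.
\end{proof}

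\begin{remark}\label{rem:system}
The construction also applies to the system
\[
\p_tu=\Delta u+f_h(u)+\lambda p^2+\sqrt{2\mathsf T}\,\xi_1,\qquad \p_tp=\Delta p-p+\sqrt{2\mathsf T}\,\xi_2,
\]
with independent noises and any $W,P$ satisfying (H1) and (H2). Its fronts have $p=0$. Neither they nor the linearization about them depends on $\lambda>0$, so the prediction \eqref{eq:cnt} does not depend on $\lambda$.

Take a smooth, compactly supported $v$ which vanishes for small $t$ and satisfies the second inequality in \eqref{eq:shell}. Take a smooth, compactly supported $\varphi$ with $\varphi(0,\cdot)=0$ and $\varphi^2\ge\p_tv+\mu_0(v)+1$ on the support of $v$. Let $p=\lambda^{-1/2}\hat\varphi$ up to time $T$, and let it evolve freely afterwards. This costs at most $C_L\lambda^{-1}R^{d-1}$, and it gives $u(T)\ge\hat v(T)$ with no forcing of $u$. Lemma \ref{lem:comp} remains valid with the additional source $\lambda p^2\ge0$. So Steps 3--5 and the Final Step apply, and we may take $y$ close to $1$ and $L$ large. Consequently the upper limit, as $h\downarrow0$, of the barrier divided by $R^{d-1}$ tends to $0$ as $\lambda\to\infty$.
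\end{remark}

\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:b}
By Proposition \ref{prop:up}, only the lower bound remains. We choose small parameters in the order $\e,\eta,\delta,h$, each depending on the earlier ones. In Sections \ref{sec:b}--\ref{sec:jump}, a constant $C$ may depend on $\e$, a constant $C_\eta$ also on $\eta$, and a constant $C_\delta$ on $\e$, $\eta$ and $\delta$.

Let $u=u(t,r)$ be a radial transition with $\cA_h(u)\le2\Ucl$. Write $\mu=\mu_h(u)$ and
\[
A(t):=\frac14\int_{\R^d}\frac{(\p_tu+\mu)^2}{G(u)}\,\md x .
\]
Let $T$ be the first time at which $\|u\|_{L^2(\R^d)}^2=4|B_R|$. By \eqref{eq:basic} and \eqref{eq:energy},
\begin{equation}\label{eq:apriori}
\sup_{t\le T}E_0(u(t))+\int_0^T\big(\|\p_tu\|_{L^2(\R^d)}^2+\|\mu\|_{L^2(\R^d)}^2\big)\md t\le CR^{d-1}.
\end{equation}
Let $J=(\e R,\infty)$, and let $\|\cdot\|_J$ be the norm of $L^2(J,\md r)$, with no weight. Then
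\begin{equation}\label{eq:J}
\sup_{t\le T}\int_J\big(\tfrac12u_r^2+W(u)\big)\md r+\int_0^T\big(\|\p_tu\|_J^2+\|\mu\|_J^2\big)\md t\le C .
\end{equation}
In particular, $|u|\le C$ on $[0,T]\times J$.

We call $t\in[0,T]$ \emph{good} if $\|\mu(t)\|_J\le\delta$. Since $u$ is continuous in $H^1$, this norm is lower semicontinuous in $t$. So the set $\cG$ of good times is closed, and it contains $0$. Let $T'=\max\cG$. The components of $[0,T']\setminus\cG$ will be called \emph{gaps}. By \eqref{eq:J},
\begin{equation}\label{eq:bad}
|[0,T]\setminus\cG|+\int_{[0,T]\setminus\cG}\|\p_tu\|_J\,\md t\le C_\delta .
\end{equation}
At a good time, $\|u_{rr}-W'(u)\|_J\le\delta+Ch$. Lemma \ref{lem:struct} concerns arbitrary sequences. Its conclusions therefore hold for translates of $u(t,\cdot)$ with any prescribed accuracy, uniformly over $u$ and $t\in\cG$, once $\delta$ and $h$ are small.

Next we define the position of the outermost front. By truncating $\sqrt{2W}/\tau$ near $0$ and $1$, we find $\sigma\in(0,1/4)$ and a non-decreasing $\Theta\in C^2(\R)$ such that
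\begin{equation}\label{eq:Theta}
\Theta=0\text{ on }(-\infty,\sigma],\quad \Theta=1\text{ on }[1-\sigma,\infty),\quad \|\Theta'(q)+q'/\tau\|_2\le\eta/2 .
\end{equation}
Fix $L$ with $q(L)<\sigma/4$ and $q(-L)>1-\sigma/4$. For $t\in\cG$, put
\begin{gather*}
\rho(t):=\sup\big(\{r\in J:u(t,r)\ge\tfrac12\}\cup\{\e R\}\big),\\
X(t):=\e R+\int_J\Theta\Big(\sup_{r'\ge r}u(t,r')\Big)\md r .
\end{gather*}
If $\rho(t)\ge2\e R$, then Lemma \ref{lem:struct}(2) gives
\begin{equation}\label{eq:close}
\sup_{z\ge-L}|u(t,\rho(t)+z)-q(z)|<\sigma/4,\qquad\text{and so}\qquad |X(t)-\rho(t)|\le L .
\end{equation}
If $\rho(t)<2\e R$, then Lemma \ref{lem:struct}(3) gives $u(t,r)<\sigma$ for $r\ge\frac52\e R$, and so $X(t)<3\e R$. In particular, \eqref{eq:close} holds whenever $X(t)\ge3\e R$.

The first proposition controls the continuous motion of $X$. Its proof is in Section \ref{sec:move}. We write $\beta(r):=(d-1)/r-h$.

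\begin{proposition}\label{prop:move}
There is $c_\eta>0$ for which the following hold.
\begin{enumerate}
\item If $s,t\in\cG$, $X(s)\ge3\e R$ and $\|u(t)-u(s)\|_J\le c_\eta$, then
\[
|X(t)-X(s)|\le C_\eta\|u(t)-u(s)\|_J .
\]
\item At almost every $t\in\cG$ with $4\e R\le X(t)\le R$, the function $X$ is differentiable along $\cG$, and
\[
\dot X\le2\Big(\frac{(1+\eta)gA}{\omega X^{d-1}}\Big)^{1/2}-\beta(X)+\eta h+\eta\|\p_tu\|_J .
\]
\end{enumerate}
\end{proposition}

We call a gap $(s,t)$ a \emph{jump} if $X(t)\ge4\e R$ and $X(t)\ge X(s)+\sqrt R$. The second proposition gives the cost of a jump. Its proof is in Section \ref{sec:jump}.

\begin{proposition}\label{prop:jump}
If $(s,t)$ is a jump, then $\int_s^tA\ge(\nu-C\eta)\,\omega X(t)^{d-1}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
\emph{Step 1.} We show that $X(T')\ge R$. By \eqref{eq:apriori} and \eqref{eq:bad}, $\|u(T)-u(T')\|^2_{L^2(\R^d)}\le C_\delta R^{d-1}$. Since $s^2\le2\cdot\mathbf 1_{s\ge1/2}+CW(s)$, we get
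\[
(4-o(1))|B_R|\le\|u(T')\|_{L^2(\R^d)}^2\le2|B_{\rho(T')}|+CR^{d-1}.
\]
Hence $\rho(T')\ge R+L$, and the claim follows from \eqref{eq:close}.

\emph{Step 2.} Take a continuous function $\lambda$, supported in $[4\e R,(1-\e)R]$, with $0\le\lambda\le\beta$ there and $\lambda=\beta$ on $[5\e R,(1-2\e)R]$. Put
\[
\Psi(r):=\frac\omega g\int_0^r\lambda(x)x^{d-1}\md x,\qquad Y(t):=\Psi(X(t)),\quad t\in\cG .
\]
Then $0\le\Psi'\le CR^{d-2}$. For $r\ge0$ and $y=\min\{r/R,1\}$,
\begin{equation}\label{eq:Psi}
\Psi(R)-\Psi(r)\ge\big(1-dy^{d-1}+(d-1)y^d-C_d\,\e\big)\Ucl,
\end{equation}
where $C_d$ depends only on $d$.

The function $Y$ is bounded, and it vanishes when $X\le4\e R$. By Proposition \ref{prop:move}(1), there is thus a finite $K_h$ such that $|Y(t)-Y(s)|\le K_h\int_s^t\|\p_tu\|_J$ for all good $s<t$. It follows that the extension of $Y$ which is affine on each gap is absolutely continuous on $[0,T']$.

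\emph{Step 3.} We show that, for almost every $t\in\cG$,
\begin{equation}\label{eq:Ydot}
\dot Y\le(1+C\eta)A+C\eta R^{d-1}\|\p_tu\|_J^2 .
\end{equation}
If $X\notin[4\e R,(1-\e)R]$, then $Y$ takes its smallest or largest possible value, so $\dot Y=0$ at almost all such times. Otherwise $h\le\beta/\e$ and $\lambda\|\p_tu\|_J\le\lambda\beta+\|\p_tu\|_J^2$, where $\lambda$ and $\beta$ are evaluated at $X$. With $S=\omega X^{d-1}/g$, Proposition \ref{prop:move}(2) gives
\[
\dot Y=S\lambda\dot X\le2\lambda\sqrt{(1+\eta)AS}-(1-\eta-\eta/\e)S\lambda^2+\eta S\|\p_tu\|_J^2 .
\]
Maximizing the right side over $\lambda$ proves \eqref{eq:Ydot}.

\emph{Step 4.} Call a gap \emph{short} if the integral of $\|\p_tu\|_J$ over it is at most $c_\eta$. By Proposition \ref{prop:move}(1) and \eqref{eq:bad}, the increments of $Y$ over the short gaps add up to at most $C_\delta R^{d-2}$ in absolute value, and no short gap is a jump. By \eqref{eq:bad}, there are at most $C_\delta$ other gaps. Over each of them that is not a jump, $Y$ increases by at most $CR^{d-3/2}$.

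\emph{Final Step.} If there is a jump, let $t_0$ be the right endpoint of the last one, and put $y=\min\{X(t_0)/R,1\}$. If there is none, put $t_0=y=0$. In both cases $Y(t_0)=\Psi(yR)$. Steps 1--4 and \eqref{eq:J} give
\[
\Psi(R)-\Psi(yR)\le(1+C\eta)\int_{t_0}^{T'}A+C\eta R^{d-1}+C_\delta R^{d-3/2}.
\]
By Proposition \ref{prop:jump}, $\int_0^{t_0}A\ge(\nu-C\eta)\omega(yR)^{d-1}$. Adding these inequalities and using \eqref{eq:Psi}, we obtain
\[
(1+C\eta)\frac{\cA_h(u)}{\Ucl}\ge\min_{[0,1]}\Phi-C_d\,\e-C\eta-C_\delta R^{-1/2}.
\]
We take the infimum over $u$, and let $h$, then $\eta$, and then $\e$ tend to $0$.
\end{proof}

\section{Proof of Proposition \ref{prop:move}}\label{sec:move}
\begin{proof}[Proof of Proposition \ref{prop:move}(1)]
Let $I=[\rho(s)-L,\rho(s)+L]$. By \eqref{eq:J}, $\sup_J|u(t)-u(s)|^2\le C\|u(t)-u(s)\|_J$. So for small $c_\eta$, \eqref{eq:close} shows that $u(t,\cdot)$ is within $3\sigma/4$ of $q(\cdot-\rho(s))$ on $[\rho(s)-L,\infty)$. In particular, it exceeds $1-\sigma$ at the left end of $I$, and it is below $\sigma$ from the right end of $I$ onwards.

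By Lemma \ref{lem:struct}(1), $u_r(t,\cdot)\ne0$ wherever $\sigma\le u(t,\cdot)\le1-\sigma$. Every visit to this band within $I$ is therefore a complete monotone crossing. An upward crossing is impossible, because $q$ is decreasing and $3\sigma/2<1-2\sigma$. Hence $\Theta(u(t,\cdot))$ is non-increasing on $I$, and $X(t)=\rho(s)-L+\int_I\Theta(u(t,r))\,\md r$. The same holds with $s$ in place of $t$, so
\begin{equation}\label{eq:Xdiff}
X(t)-X(s)=\int_I\big(\Theta(u(t,r))-\Theta(u(s,r))\big)\md r .
\end{equation}
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:move}(2)]
Almost every $t\in\cG$ is not isolated in $\cG$ and is a point of differentiability of $u$ in $L^2$. Fix such a time with $4\e R\le X(t)\le R$, and write $\rho=\rho(t)$ and $I=[\rho-L,\rho+L]$. By \eqref{eq:Xdiff},
\[
\dot X=\int_I\Theta'(u)\,\p_tu\,\md r .
\]
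In this proof, $o(1)$ tends to $0$ as $\delta+h\to0$, uniformly in $u$ and $t$.

\emph{Step 1.} Let $r_*$ be the largest $r<\rho$ at which $u_r\ge-h^{2/3}$. Since $u_r(\rho)=q'(0)+o(1)$ and $|u|\le C$ on $J$, this point exists, and
\[
\rho-r_*\le Ch^{-2/3},\qquad u_r(r_*)=-h^{2/3}.
\]
In particular, $r_*=(1+o(1))X$. The function $u$ decreases on $[r_*,\rho]$. Parts (1) and (2) of Lemma \ref{lem:struct} show that $\rho-r_*\to\infty$, that $u(r_*)=1+o(1)$, and that $|u_r|\le C$. For each fixed $L'$,
\[
\int_{r_*}^{\rho-L'}u_r^2\,\md r\le C\big(u(r_*)-u(\rho-L')\big)\le C\big(1-q(-L')+o(1)\big).
\]
Together with Lemma \ref{lem:struct}(2), this shows that $\phi:=-\tau^{-1}u_r\mathbf 1_{r>r_*}$ satisfies
\begin{equation}\label{eq:phi}
\|\phi(\rho+\cdot)+q'/\tau\|_2=o(1).
\end{equation}
By \eqref{eq:Theta}, it follows that $\|\Theta'(u)\mathbf 1_I-\phi\|_J\le\eta$. Hence
\begin{equation}\label{eq:split}
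\dot X\le\int\phi\,(\p_tu+\mu)\,\md r-\int\phi\,\mu\,\md r+\eta\|\p_tu\|_J .
\end{equation}

\emph{Step 2.} Since $\mu=-u_{rr}-\frac{d-1}{r}u_r+W'(u)-hP'(u)$, we have
\[
-\tau\int\phi\,\mu\,\md r=\tfrac12u_r(r_*)^2-W(u(r_*))+hP(u(r_*))-(d-1)\int_{r_*}^\infty\frac{u_r^2}{r}\,\md r .
\]
On the right side, the first term is $o(h)$, the second is non-positive, and the third is $h(\tau+o(1))$. By \eqref{eq:phi}, the last integral is at least $(\tau-o(1))/X$. Therefore $-\int\phi\,\mu\,\md r\le-\beta(X)+\eta h$.

\emph{Final Step.} By \eqref{eq:phi} and Lemma \ref{lem:struct}(2), $\int G(u)\phi^2\,\md r=g+o(1)$. Also,
\[
\int_{r_*}^\infty\frac{(\p_tu+\mu)^2}{G(u)}\,\md r\le\frac{4A}{\omega r_*^{d-1}} .
\]
We apply the Cauchy--Schwarz inequality to the first term in \eqref{eq:split}, and Step 2 to the second.
\end{proof}

\section{Proof of Proposition \ref{prop:jump}}\label{sec:jump}
\begin{proof}
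Choose $N$, depending only on $\eta$, such that $\nu_N\ge\nu-\eta$. Write $\rho=\rho(t)$ and $J'=(\rho-\sqrt R/2,\infty)$.

\emph{Step 1.} We describe the two ends of the gap. Either $\rho(s)<2\e R$, or \eqref{eq:close} holds at time $s$. In both cases $\rho(s)\le\rho-\frac34\sqrt R$. Lemma \ref{lem:struct}(3) then gives
\begin{equation}\label{eq:before}
\|u(s)\|_{H^2(J')}\le\eta .
\end{equation}
By Lemma \ref{lem:struct}(2), we have $u(t,\cdot)\ge1-1/N$ on an interval of length $2N$ which lies within distance $C_\eta$ of $\rho$.

\emph{Step 2.} By \eqref{eq:bad} and \eqref{eq:before}, we have $t-s\le C_\delta$, and $\|u\|_{L^2(J')}\le C_\delta$ throughout $[s,t]$. Together with \eqref{eq:J}, this gives
\[
\int_s^t\!\int_{J'}\big(u^2+u_r^2+(\p_tu+\mu)^2\big)\le C_\delta .
\]
Hence there is an interval $Z=[r_1,r_1+1]\subset[\rho-\sqrt R/2,\rho-\sqrt R/4]$ whose contribution to this integral is at most $C_\delta R^{-1/2}$.

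\emph{Step 3.} Let $v=\zeta(\cdot-r_1)u$ on $[s,t]\times\R$, with $\zeta$ as in Section \ref{sec:a}. This is a one dimensional path. Its residual $\p_tv+\mu_0(v)$ vanishes to the left of $Z$. On $Z$ it is bounded by $|\p_tu+\mu|+C(|u|+|u_r|)$. To the right of $Z$ we have $v=u$, and the residual equals
\[
\p_tu+\mu+\frac{d-1}{r}u_r+hP'(u).
\]
By \eqref{eq:basic} and \eqref{eq:J}, the last two terms have norm at most $C_\delta h$ in $L^2([s,t]\times J)$. Therefore, as $h\downarrow0$ with $\delta$ fixed,
\[
\cA_0(v)\le\frac{1}{\omega r_1^{d-1}}\int_s^tA+o(1).
\]

\emph{Final Step.} Precede $v$ by the linear interpolation from $0$ to $v(s)$ in unit time. By \eqref{eq:before}, this adds at most $C\eta^2$ to the action. By Step 1, a translate of the resulting path is admissible in the definition of $\nu_N$. Hence $\cA_0(v)\ge\nu-\eta-C\eta^2$. Since $r_1=(1+o(1))X(t)$, the claim follows from Step 3.
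\end{proof}

\section{Proof of Theorem \ref{thm:main}(c)}\label{sec:c}
\begin{proof}
The general bounds on $\kappa$ follow from Lemma \ref{lem:sep}. Now let $W$ and $G$ be given by \eqref{eq:example}, with $n$ large. In this section the constants do not depend on $n$.

\emph{Step 1.} On $(0,1)$ we have $(\log W)'(s)=-2/(1-s)+4n/\sinh(2ns)$, and this function has negative derivative. Also, $W'$ has no zero outside $[0,1]$. Conditions (H1) and (H3) follow. We have $|W'|\le Cn$ on $[0,1]$ and $|W''|\le Cn^2$ on $\R$.

On $[\alpha,1]$ we have $1-\tanh^2(ns)\le4n^{-4}$, so $W''\ge1/2$ there. Thus $f_0$ is decreasing on $[\alpha,1]$ and satisfies $f_0(s)\ge(1-s)/2$ on that interval. Since $q'=-(1-q)\tanh(nq)$, we may take $K=1$ and $\gamma=1/4$ in Lemma \ref{lem:sep}. Finally, $\tau\to1/2$ as $n\to\infty$, so
\begin{equation}\label{eq:g}
g\le\tau^{-2}\int_0^1G\le\frac{C\log n}{n}.
\end{equation}

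\emph{Step 2.} Put $L=n^{4/5}$. Let $\chi$ be a smooth $[0,1]$-valued function with $\chi=1$ on $[-2L,2L]$, with support in $[-2L-1,2L+1]$, and with $|\chi''|\le C$. Let $v(t,z)=nt\chi(z)$ for $0\le t\le2\alpha/n$. On the support of $\chi$, the residual is $O(n)$ and $G(v)\ge1/5$. So this path has action at most
\[
Cn^2L\,\frac\alpha n\le CL\log n .
\]

\emph{Step 3.} Restart the clock, and continue $v$ by $\p_tv=\p_z^2v+f_0(v)$ for a time $t_1=n^{1/4}$. Let $\dot y=f_0(y)$ with $y(0)=2\alpha$. Then $0\le v\le y\le1$ and $y\ge\max\{2\alpha,1-e^{-t/2}\}$. In particular, $\int_0^{t_1}\md t/y\le Ct_1$.

Where $v\ge\alpha$, we have $f_0(y)-f_0(v)\le0$. Where $v<\alpha$, we have $y-v\ge y/2$. In both cases
\[
f_0(y)-f_0(v)\le\frac{Cn}{y}\,(y-v).
\]
Initially $y-v\le\mathbf 1_{|z|>2L}$. By the maximum principle, for $|z|\le L$,
\[
y(t_1)-v(t_1,z)\le2\exp\Big(Cnt_1-\frac{L^2}{4t_1}\Big)=2\exp\big(Cn^{5/4}-\tfrac14n^{27/20}\big).
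\]
Therefore $v(t_1,\cdot)\ge1-2e^{-t_1/2}$ on $[-L,L]$.

\emph{Final Step.} Since $v\ge0$ and $\psi_{L/2}(z)\le q(|z|-L/2)$, Step 3 gives
\[
\|(\psi_{L/2}-v(t_1))_+\|_2^2\le8Le^{-t_1}+Ce^{-L/4}.
\]
The prefactor in \eqref{eq:nu} is at most $Cn^5$. Taking $M_0=L/2$ there, we get $\nu\le Cn^{4/5}\log n$. Together with \eqref{eq:g}, this yields $\kappa\le Cn^{-1/5}\log^2n$.
\end{proof}

\end{document}
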